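\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathbb{F}_{p}}
\newcommand{\Ei}{\mathfrak{E}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Der}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\begin{document}

\title{Cochains, Pullbacks, and Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mandell's theorem that the $E_\infty$ algebra
of integral cochains determines a finite type nilpotent space up to
weak equivalence. The point is that the space of augmentations of the
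cochain algebra preserves homotopy pullbacks. This follows from the
Eilenberg--Moore theorem and two small calculations, without the
algebraic models of rational or $p$-adic homotopy theory.
\end{abstract}

\maketitle

\section*{Introduction}

How much of a space can be recovered from its cochains? The answer
depends on the coefficients and on how much multiplicative structure
one keeps. Quillen \cite{quillen} and Sullivan \cite{sullivan} showed
that differential graded algebra over $\Q$ captures the rational
homotopy type of a simply connected space of finite type. Mandell
\cite{padic} showed that the $E_\infty$ algebra of cochains over
$\overline{\mathbb{F}}_p$ captures its $p$-adic homotopy type. In
\cite{mandell} he glued these two theories together and obtained the
following result about the integral cochains $C^*$. We give it a new
and shorter proof.

\begin{main}[Mandell]
Let $X$ and $Y$ be nilpotent spaces of finite type. Then $C^*X$ and
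$C^*Y$ are quasi-isomorphic as $E_\infty$ algebras precisely when $X$
and $Y$ are weakly equivalent.
\end{main}

Here a space has \emph{finite type} if each of its integral homology
groups is finitely generated. It is \emph{nilpotent} if, at every base
point, $\pi_1$ is a nilpotent group acting nilpotently on each $\pi_n$.
Spaces need not be connected. As in \cite{mandell}, the Main Theorem
comes from a statement about maps.

\begin{theorem}\label{thmA}
Let $X$ be a CW complex with finitely many cells in each dimension, and
let $Y$ be a nilpotent space of finite type.
\begin{enumerate}
\item For each map $\phi\colon C^*Y\to C^*X$ in the homotopy category
of $E_\infty$ algebras, there is a map $f\colon X\to Y$ with
$H^*f=H^*\phi$.
\item Two maps $X\to Y$ that induce homotopic maps of $E_\infty$
algebras are homotopic.
\end{enumerate}
\end{theorem}

For a space $Y$, let $TY$ be the space of $E_\infty$ maps $C^*Y\to\Z$.
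An $E_\infty$ map $C^*Y\to C^*X$ is the same thing as a map $X\to TY$.
The proof in \cite{mandell} computes $TY$ and then constructs a
retraction $TY\to Y$. We do neither. We prove instead a formal property
of $T$. Let $\Nil$ be the class of spaces with countably many
components, each nilpotent of finite type.

\begin{theorem}\label{thmB}
The functor $T$ preserves homotopy pullbacks of spaces in $\Nil$.
\end{theorem}

This suffices for the following reason. An augmentation of $C^*M$
singles out a component of $M$, by its effect on idempotents. When $X$
is a finite complex, Theorem~\ref{thmB} identifies $(TY)^X$ with
$T(Y^X)$. So an $E_\infty$ map $C^*Y\to C^*X$ singles out a component
of the mapping space $Y^X$, which is a homotopy class of maps $X\to Y$.
Theorem~\ref{thmB} itself is the Eilenberg--Moore theorem when the
fibers are connected. The general case reduces to the universal covers
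of $K(\Z,1)$ and $K(\Z/p,1)$, which we treat by hand.

The argument of \cite{mandell} rests on the presentation in
\cite{padic} of the cochains of $K(\Z/p,n)$, which is proved with
Steenrod operations. It then lifts the $p$-adic theorem to the Witt
vectors and compares two arithmetic squares. Burklund and Subramanian
\cite{bs} have recently streamlined the proof of the $p$-adic theorem,
using Dyer--Lashof operations and descent for perfect algebras. To\"en
\cite{toen} proved the analogue of the Main Theorem for cosimplicial
commutative rings by means of affine stacks. Horel \cite{horel},
Kubrak, Shuklin, and Zakharov \cite{ksz}, and Antieau \cite{antieau}
made the integral cochain functor fully faithful by adding binomial or
$\lambda$-ring structure. These integral variants start from more
structure than an $E_\infty$ quasi-isomorphism is assumed to respect.
Our proof uses none of these results. It involves no power operations,
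no Witt vectors, no localization or completion of spaces, and no
calculation with $K(G,n)$ for $n>1$. In exchange, it does not recover
the further results of \cite{mandell}: the homotopy type of $TY$, the
failure of fullness, and the retraction on sets of maps for arbitrary
$X$.

Several of the ingredients have a history. The adjunction behind $T$,
the conclusions of Theorem~\ref{thmA}, and the passage from
Theorem~\ref{thmA} to the Main Theorem are from \cite{mandell}. Reading
the Eilenberg--Moore theorem \cite{em,dwyer} as saying that cochains
turn pullbacks into pushouts is basic to \cite{padic}, and to Lurie's
treatment of $p$-finite spaces \cite{dag}. Cochains of mapping spaces
were studied by Eilenberg--Moore methods in \cite{anderson,pt}, under
connectivity hypotheses that we avoid by comparing only augmentations.
Realizing algebraic maps through the components of a mapping space is
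familiar from the work of Lannes \cite{lannes}. The two algebras of
Section~\ref{secloop} are described more fully in \cite{toen,ksz}. What
we believe to be new is the direct proof of Theorem~\ref{thmB} and its
use to prove the Main Theorem.

\section{Outline of the Argument}\label{secoutline}

In this section we deduce Theorem~\ref{thmA} and the Main Theorem from
Theorem~\ref{thmB}, and we state the two results on which
Theorem~\ref{thmB} depends.

We use the language of $\infty$-categories, so limits, colimits,
fibers, and tensor products are always derived. Complexes are graded
cohomologically, and $\Der(k)$ is the derived $\infty$-category of a
ring $k$. Let $\Ei$ be the $\infty$-category of commutative algebras in
$\Der(\Z)$, with mapping spaces $\Ei(A,B)$. It is equivalent to the
$\infty$-category obtained by inverting the quasi-isomorphisms of
algebras over a cofibrant $E_\infty$ operad \cite[4.1.1]{hinich}, so it
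has the same homotopy category as the one used in \cite{mandell}. We
use the following basic properties of $\Ei$ \cite{ha}. Limits are
computed on underlying complexes, and pushouts are relative tensor
products. For an ordinary commutative ring $k$, the space $\Ei(A,k)$
depends only on the $E_\infty$ $k$-algebra $A\otimes k$. If $A$ is also
an ordinary ring, this space is the discrete set of ring homomorphisms.

The cochain functor takes colimits of spaces to limits and takes the
point to $\Z$. Thus $C^*X$ is the limit $\Z^X$ of the constant diagram
indexed by $X$. With $TY=\Ei(C^*Y,\Z)$, we obtain a natural equivalence
\begin{equation}\label{adj}
\Ei(C^*Y,C^*X)\simeq (TY)^X .
\end{equation}
Restriction to points defines a natural map $\eta\colon Y\to TY$, and
$C^*f$ corresponds to $\eta\circ f$ under \eqref{adj}. Note that $T(*)$
is contractible.

We quote four classical facts about nilpotent spaces. See
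\cite[\S4.5]{mp} for (1), \cite[\S4.4]{mp} for (2),
\cite[II.4--5]{bk} for (3), and \cite{dror} for (4).

\begin{prop}\label{facts}
Let $E$, $V$, and $B$ be connected nilpotent spaces.
\begin{enumerate}
\item $B$ has finite type if and only if its homotopy groups are
finitely generated, and if and only if it is weakly equivalent to a CW
complex with finitely many cells in each dimension.
\item For any maps $E\to B\leftarrow V$, each component of
$E\times_BV$ is nilpotent.
\item If the fiber $F$ of a map $E\to B$ is connected, then $\pi_1B$
acts nilpotently on each $H_n(F;\Z)$.
\item A map $E\to B$ inducing an isomorphism on integral homology is a
weak equivalence.
\end{enumerate}
\end{prop}

Subgroups of finitely generated nilpotent groups are finitely
generated. So (1), (2), and the long exact homotopy sequence of a
pullback show that $\Nil$ is closed under pullbacks.

The argument for our first lemma is a standard one, going back to
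Specker \cite{specker}.

\begin{lem}\label{sums}
The functor $T$ preserves countable disjoint unions.
\end{lem}

\begin{proof}
Let $M=\coprod_{i\in I}M_i$ with $I\subset\mathbb{N}$. A point of $TM$
gives a ring homomorphism $s\colon\Z^I\to H^0M\to\Z$. We claim that $s$
sends exactly one of the coordinate idempotents $e_i$ to $1$. They are
orthogonal, so it sends at most one of them to $1$. If it sends them
all to $0$, it kills all finitely supported sequences. Modulo such
sequences, $(2^i)_{i\in I}$ is divisible by every power of $2$, so $s$
kills it. Likewise $s$ kills $(3^i)_{i\in I}$. These two sequences
generate the unit ideal, a contradiction.

Since $C^*M_i$ is the localization $(C^*M)[e_i^{-1}]$, the space $TM_i$
is the union of the components of $TM$ on which $s(e_i)=1$.
\end{proof}

In particular, for $M$ in $\Nil$ there is a natural map
\[
c\colon\pi_0TM\longrightarrow\pi_0M,
\]
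which sends $\pi_0TM_i$ to $M_i$ for each component $M_i$ of $M$.

\begin{prop}\label{maps}
Let $X$ be a finite complex and let $Y$ be in $\Nil$. Then $Y^X$ is in
$\Nil$, and the natural map
\[
\kappa\colon T(Y^X)\longrightarrow (TY)^X,
\]
given at $x\in X$ by $T(\ev_x)$, is an equivalence.
\end{prop}

\begin{proof}
This is clear when $X$ is empty or a point. The class of $X$ for which
it holds is closed under pushouts, since $\Nil$ is closed under
pullbacks and, by Theorem~\ref{thmB}, both sides take these pushouts to
pullbacks. Every finite complex is built from the empty space and the
point by finitely many pushouts.
\end{proof}

For such $X$ and $Y$ we therefore have a function, natural in $X$,
\[
\epsilon\colon\pi_0\Ei(C^*Y,C^*X)\cong\pi_0T(Y^X)
\xrightarrow{\ c\ }\pi_0(Y^X).
\]

\begin{prop}\label{cohomology}
For $X$ and $Y$ as above and any $\phi\colon C^*Y\to C^*X$, we have
$H^*\epsilon(\phi)=H^*\phi$.
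\end{prop}

\begin{proof}
Let $M\subset Y^X$ be the component $\epsilon(\phi)$, and choose
$f\in M$. By construction $\phi\simeq\kappa(\sigma)$ for some
$\sigma\in TM$, while $C^*f\simeq\kappa(\eta f)$. For any $\tau\in TM$,
the map $\kappa(\tau)$ is the composite
\[
C^*Y\longrightarrow (C^*M)^X\xrightarrow{\ \tau^X\ }\Z^X=C^*X,
\]
whose first map is induced by evaluation $X\times M\to Y$. So it
suffices to show that $\sigma$ and $\eta f$ are homotopic as maps
$C^*M\to\Z$ in $\Der(\Z)$. They agree on the unit, so their difference
factors through the cofiber $J$ of $\Z\to C^*M$. Since $M$ is connected
and of finite type, $H^0J=0$ and $H^1J=H^1M$ is free. Hence the group
of homotopy classes of maps $J\to\Z$ is
$\Hom(H^0J,\Z)\oplus\Ext(H^1J,\Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The skeleta $X_n$ of $X$ are finite, and $Y^X=\lim Y^{X_n}$. Recall
that $\pi_0\lim P_n\to\lim\pi_0P_n$ is surjective for any tower of
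spaces $P_n$.

(1) Let $\phi_n\colon C^*Y\to C^*X_n$ be the restriction of $\phi$. By
naturality the classes $\epsilon(\phi_n)$ form an element of
$\lim\pi_0(Y^{X_n})$, so they are the restrictions of a map
$f\colon X\to Y$. By Proposition~\ref{cohomology}, $H^*f$ and $H^*\phi$
agree after restriction to each $X_n$. Since $H^nX\to H^nX_n$ is
injective, they are equal.

(2) Given $f,g\colon X\to Y$, let $P_n$ be the space of paths in
$Y^{X_n}$ from $f|X_n$ to $g|X_n$. This is a pullback of spaces in
$\Nil$. By Theorem~\ref{thmB} and Proposition~\ref{maps}, the tower
$TP_n$ is the tower of spaces of paths in $\Ei(C^*Y,C^*X_n)$ between
the restrictions of $C^*f$ and $C^*g$. A homotopy $C^*f\simeq C^*g$
thus gives an element of $\lim\pi_0TP_n$, and applying $c$ gives an
element of $\lim\pi_0P_n$. So $\lim P_n$, the space of homotopies from
$f$ to $g$, is nonempty.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
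Weak equivalences induce quasi-isomorphisms of cochain algebras.
Conversely, let $\phi\colon C^*Y\to C^*X$ be an equivalence in $\Ei$.
The space $X$ has finitely many components, so by
Proposition~\ref{facts}(1) we may take it to be a CW complex with
finitely many cells in each dimension. Theorem~\ref{thmA}(1) gives a
map $f\colon X\to Y$ that is an isomorphism on cohomology. The mapping
cone of the induced map of chain complexes has finitely generated
homology groups and no cohomology, so it is acyclic. Thus $f$ is an
isomorphism on homology. It is therefore a bijection on components, and
a weak equivalence on each of them by Proposition~\ref{facts}(4).
\end{proof}

It remains to prove Theorem~\ref{thmB}. We do so in
Section~\ref{secpullback}, using the following two results. The first
is a form of the Eilenberg--Moore theorem under Dwyer's nilpotence
hypothesis \cite{em,dwyer}. We include a proof in Section~\ref{secem}.

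\begin{thm}\label{em}
Let $k$ be $\Z$ or $\FP$. Let $B$ be a connected space and let $E\to B$
be a map with fiber $F$. Assume that each $H^n(F;k)$ is a finitely
generated $k$-module on which $\pi_1B$ acts nilpotently. Then for every
map $h\colon V\to B$, the natural map
\[
C^*(E;k)\otimes_{C^*(B;k)}C^*(V;k)\longrightarrow C^*(E\times_BV;k)
\]
is an equivalence.
\end{thm}

The second, proved in Section~\ref{secloop}, concerns two pullback
squares to which Theorem~\ref{em} does not apply with $k=\Z$.

\begin{thm}\label{loop}
Let $G$ be $\Z$, or $\Z/p$ for a prime $p$. Then $T$ carries the
following square to a pullback square.
\[
\begin{CD}
G @>>> *\\
@VVV @VVV\\
* @>>> K(G,1)
\end{CD}
\]
\end{thm}

\section{The Eilenberg--Moore Theorem}\label{secem}

In this section we prove Theorem~\ref{em}, by truncating the cochains
of the fiber. Write $A=C^*(B;k)$, and let $\bar A$ be the cofiber of
the unit $k\to A$. For $A$-modules $M$ and $N$, the skeleta of the bar
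construction give $M\otimes_AN$ an exhaustive increasing filtration
with quotients
\begin{equation}\label{bar}
M\otimes_k(\bar A[1])^{\otimes s}\otimes_kN,\qquad s\geq0 .
\end{equation}

\begin{lem}\label{estimate}
If an $A$-module $M$ has cohomology only in degrees $>m$, then so does
$M\otimes_AC^*(V;k)$.
\end{lem}

\begin{proof}
Since $B$ is connected, it has a simplicial model with one vertex. The
reduced normalized cochains of this model, shifted by one, represent
$\bar A[1]$ by a complex of flat $k$-modules in degrees $\geq0$. The
complex $C^*(V;k)$ is also of this kind. Over $\Z$ or $\FP$, complexes
of flat modules compute derived tensor products. So each quotient
\eqref{bar} with $N=C^*(V;k)$ has cohomology only in degrees $>m$. This
property passes to extensions and to sequential colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{em}]
For a local system $L\colon B\to\Der(k)$, let $C^*(B;L)$ be its limit,
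which is an $A$-module. Let $Q(L)$ be the cofiber of the natural map
\[
\theta_L\colon C^*(B;L)\otimes_AC^*(V;k)\longrightarrow C^*(V;h^*L).
\]
The functor $Q$ is exact, and it vanishes on the constant system $k$.
It therefore vanishes on the constant system at any finitely generated
$k$-module, since such a module has a finite resolution by finitely
generated free modules. By taking extensions, it vanishes on every
local system of finitely generated $k$-modules with nilpotent
$\pi_1B$-action.

Now let $L$ assign to each $b\in B$ the cochains of the fiber of $E$
over $b$. Then $\theta_L$ is the map in the theorem. For each $m$, the
truncation $\tau^{\leq m}L$ is a finite extension of shifts of the
local systems $H^n(F;k)$. Hence $Q(\tau^{\leq m}L)=0$, and
$Q(L)\simeq Q(\tau^{>m}L)$. A limit of complexes with cohomology in
degrees $>m$ again has cohomology in degrees $>m$. Together with
Lemma~\ref{estimate}, this shows that the source and target of
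$\theta_{\tau^{>m}L}$ have cohomology only in degrees $>m$. So
$H^jQ(L)=0$ for $j<m$. As $m$ is arbitrary, $Q(L)=0$.
\end{proof}

\section{The Proof of Theorem~\ref{loop}}\label{secloop}

Write $K=K(G,1)$ and $R=\Z\otimes_{C^*K}\Z$. The square in
Theorem~\ref{loop} induces a map $\rho\colon R\to C^*G=\Z^G$. We have
$*\times_{TK}*=\Ei(R,\Z)$, and $TG\simeq G$ by Lemma~\ref{sums}. So we
must show that
\[
\rho^*\colon G\simeq\Ei(\Z^G,\Z)\longrightarrow\Ei(R,\Z)
\]
is an equivalence. The map $\rho$ itself is not an equivalence in
either case.

\begin{proof}[Proof for $G=\Z$]
Here $K=S^1$, so for $A=C^*K$ we have $\bar A[1]\simeq\Z$. All the
quotients \eqref{bar} for $R$ are then copies of $\Z$ in degree zero.
Thus $R$ is an ordinary torsion-free ring, and $\Ei(R,\Z)$ is the set
of ring homomorphisms $R\to\Z$.

Let $S(n)$ be the free $E_\infty$ algebra on a generator of degree $n$.
The fundamental class in the reduced cohomology of $S^1$ gives a map of
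augmented algebras $S(1)\to C^*S^1$. It is a rational equivalence,
because $H^*S(1)\otimes\Q$ is an exterior algebra on the generator. The
free algebra functor preserves pushouts, so we get a rational
equivalence
\[
S(0)\simeq\Z\otimes_{S(1)}\Z\longrightarrow R .
\]
If $x\in R$ is the image of the generator, it follows that
$R\subset R\otimes\Q=\Q[x]$. A homomorphism $R\to\Z$ is therefore
determined by its value on $x$. In other words, the second map in
\[
\Z\xrightarrow{\ \rho^*\ }\Ei(R,\Z)\longrightarrow\Ei(S(0),\Z)\simeq\Z
\]
is injective. The composite is obtained by taking loops on
\[
S^1\xrightarrow{\ \eta\ }TS^1\longrightarrow\Ei(S(1),\Z)\simeq K(\Z,1).
\]
This map classifies the fundamental class, so it is an equivalence. The
composite is thus bijective, and hence so is $\rho^*$.
\end{proof}

\begin{proof}[Proof for $G=\Z/p$]
The groups $H^n(K;\Z)$ are killed by $p$ for $n>0$. Hence
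$C^*K\otimes\Z[1/p]\simeq\Z[1/p]$, and so
$R\otimes\Z[1/p]\simeq\Z[1/p]$. It follows that $\Ei(R,\Z[1/p])$ and
$\Ei(R,\Q_p)$ are contractible. The exact sequence
\[
0\longrightarrow\Z\longrightarrow\Z[1/p]\oplus\Z_p
\longrightarrow\Q_p\longrightarrow0
\]
shows that $\Z$ is the pullback $\Z[1/p]\times_{\Q_p}\Z_p$ in $\Ei$.
So the right vertical map in the following square is an equivalence.
\[
\begin{CD}
\Ei(\Z^G,\Z) @>{\rho^*}>> \Ei(R,\Z)\\
@VVV @VVV\\
\Ei(\Z^G,\Z_p) @>>> \Ei(R,\Z_p)
\end{CD}
\]
The left vertical map is also an equivalence: the only ring
homomorphisms from $\Z^G$ to either $\Z$ or $\Z_p$ are the evaluations
at the elements of $G$.

The $p$-group $G$ acts nilpotently on $H^0(G;\FP)$. So
Theorem~\ref{em}, with $k=\FP$ and $E=V=*$, shows that $\rho\otimes\FP$
is an equivalence. Then $\rho\otimes\Z/p^r$ is an equivalence for every
$r$, and $\rho$ induces equivalences
$\Ei(\Z^G,\Z/p^r)\to\Ei(R,\Z/p^r)$. Passing to the limit over $r$, we
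see that the bottom map in the square is an equivalence. Hence so is
$\rho^*$.
\end{proof}

\section{The Proof of Theorem~\ref{thmB}}\label{secpullback}

Say that a pullback square in $\Nil$ is \emph{preserved} if $T$ carries
it to a pullback square. Call a map $g\colon E\to B$ in $\Nil$
\emph{good} if the pullback square of $g$ and $h$ is preserved for
every $h\colon V\to B$ in $\Nil$. We must show that all maps are good.
By the pasting law for pullbacks, good maps are closed under
composition and under base change in $\Nil$.

By Lemma~\ref{sums}, both $T(E\times_BV)$ and $TE\times_{TB}TV$ split
as disjoint unions, indexed by the pairs of components of $E$ and $V$
that lie over the same component of $B$. So it is enough to consider
squares in which $E$, $B$, and $V$ are connected.

\begin{lem}\label{surjective}
A map $E\to B$ of connected spaces in $\Nil$ is good if it is
surjective on $\pi_1$.
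\end{lem}

\begin{proof}
The fiber $F$ is connected and lies in $\Nil$. By
Proposition~\ref{facts}(3) and the universal coefficient theorem, each
$H^n(F;\Z)$ is finitely generated with nilpotent $\pi_1B$-action. By
Theorem~\ref{em}, $C^*$ takes each pullback square of $E\to B$ to a
pushout square in $\Ei$, and $\Ei(-,\Z)$ takes pushouts to pullbacks.
\end{proof}

Let $u_G\colon *\to K(G,1)$ be the inclusion of the base point.

\begin{lem}\label{factor}
Every map $E\to B$ of connected spaces in $\Nil$ factors in $\Nil$ as a
good map followed by finitely many base changes of maps $u_G$, where
each $G$ is $\Z$ or of prime order. If the image of $\pi_1E$ has finite
index in $\pi_1B$, only groups of prime order occur.
\end{lem}

\begin{proof}
Let $H$ be the image of $\pi_1E$, and let
$\pi_1B=\Gamma_1\supset\Gamma_2\supset\dotsb$ be the lower central
series, which ends at the trivial group. Each $H\Gamma_{i+1}$ is normal
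in $H\Gamma_i$, with finitely generated abelian quotient. Refining this
chain gives subgroups
\[
H=H_0\lhd H_1\lhd\dots\lhd H_r=\pi_1B
\]
such that each $G_i=H_i/H_{i-1}$ is $\Z$ or of prime order. If $H$ has
finite index, all the $G_i$ are finite. Let $B_i$ be the connected
cover of $B$ with fundamental group $H_i$. Then $B_{i-1}\to B_i$ is the
base change of $u_{G_i}$ along the map $B_i\to K(G_i,1)$ that
classifies $H_i\to G_i$. In particular, by downward induction, each
$B_i$ lies in $\Nil$. The map $E\to B$ lifts to a map $E\to B_0$ that
is surjective on $\pi_1$, and this lift is good by
Lemma~\ref{surjective}.
\end{proof}

\begin{lem}\label{point}
The map $u_G$ is good when $G$ is $\Z$ or of prime order.
\end{lem}

\begin{proof}
Let $h\colon V\to K(G,1)$ be a map with $V$ connected and in $\Nil$. We
must show that the pullback square of $u_G$ and $h$ is preserved.

Suppose first that $h$ is trivial on $\pi_1$. Then $h$ factors through
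the base point, and the square is the outer rectangle in
\[
\begin{CD}
G\times V @>>> G @>>> *\\
@VVV @VVV @VV{u_G}V\\
V @>>> * @>>> K(G,1).
\end{CD}
\]
The right square is preserved by Theorem~\ref{loop}. The left square is
preserved because $V\to *$ is good, by Lemma~\ref{surjective}. So the
rectangle is preserved.

Now suppose that $h$ is nontrivial on $\pi_1$. It suffices to show that
$h$ is good. If $G$ has prime order, $h$ is surjective on $\pi_1$, and
Lemma~\ref{surjective} applies. This completes the proof for groups of
prime order. If $G=\Z$, the image of $\pi_1V$ has finite index, so $h$
is good by Lemma~\ref{factor} and the case just completed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemmas~\ref{factor} and~\ref{point}, every map of connected spaces
in $\Nil$ is a composite of good maps, and so is good. As noted at the
start of this section, the theorem follows.
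\end{proof}

\end{document}
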